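\documentclass[reqno,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ma}{\mathfrak{m}}
\newcommand{\miso}{\mathfrak{m}_{\mathrm{iso}}}
\newcommand{\mMY}{\mathfrak{m}_{\mathrm{MY}}}
\newcommand{\ca}{\mathfrak{c}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\title[The Mazurowski--Yao mass and the isoperimetric mass]{A variational proof that the Mazurowski--Yao mass\\ equals the isoperimetric mass}
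\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benatti and Fogagnolo showed that the Mazurowski--Yao mass equals Huisken's isoperimetric mass on smooth $3$-manifolds with nonnegative scalar curvature that are $C^0$-asymptotically flat of order greater than $1/2$. We give a short proof of their theorem, based on harmonic functions and on a penalized perimeter functional. It uses no geometric flow and no nonlinear potential theory.
\end{abstract}

\maketitle

\noindent MSC (2020): 53C21, 49Q20, 31C12, 83C99.

\smallskip
\noindent \underline{Keywords}: isoperimetric mass, ADM mass, capacity, prescribed mean curvature, scalar curvature.

\section{Introduction}

The ADM mass \cite{ADM61} of an asymptotically flat $3$-manifold is a limit of flux integrals of first derivatives of the metric. It is a geometric invariant when $g-\delta$ decays at a rate $\tau>1/2$, its first derivatives decay correspondingly, and the scalar curvature is integrable \cite{Bar86}. If only $|g-\delta|=O(|x|^{-\tau})$ is known, the flux integrals need not converge, and two kinds of substitutes are available.

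The first is Huisken's isoperimetric mass $\miso$ \cite{Hui06}, which measures by how much large regions beat the Euclidean isoperimetric inequality. Under nonnegative scalar curvature it agrees with the ADM mass in the classical setting. This was proved by Jauregui and Lee \cite{JL19}, following Huisken, and under optimal decay by Benatti, Fogagnolo and Mazzieri \cite{BFM25}.

The second kind comes from averaging the flux integral in the radial variable and integrating by parts, so that no derivative of $g$ remains. Such masses were introduced by Burkhardt-Guim \cite{BG24} and by Mazurowski and Yao \cite{MY26}. We write $\mMY$ for the latter; see Definition~\ref{def:MY}. Benatti and Fogagnolo \cite[Theorem 1.1]{BF26} proved that the two approaches give the same number.

\begin{theorem}\label{thm:main}
Let $\tau>1/2$, and let $(M,g)$ be a complete, connected, smooth Riemannian $3$-manifold with a single, $C_\tau$-asymptotically flat end and with nonnegative scalar curvature. Suppose that $\partial M$ is compact and minimal, possibly empty, and that the interior of $M$ contains no closed minimal surface. Then the limit defining $\mMY$ exists in $[0,+\infty]$, is independent of the cutoff function, and
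\[
\mMY=\miso .
\]
\end{theorem}

In \cite{BF26}, the inequality $\miso\le\mMY$ is obtained by bounding Hawking masses and then invoking the mean curvature flow argument of \cite{JL19}. The bound on Hawking masses requires the asymptotics of $p$-harmonic functions, an elliptic regularization with convergence of curvature varifolds, and the limit $p\to1$. The opposite inequality goes through the equivalence of isocapacitary and isoperimetric masses \cite{Ben25}. The proof given here needs none of these results, and it does not assume those of \cite{MY26}. It has three steps.

\begin{enumerate}
\item Up to $o(1)$, the isoperimetric mass of a large coordinate ball is an average of ADM flux integrals. This gives $\mMY\le\miso$.
\item If a connected surface $\Sigma$ has capacity $\ca(\Sigma)$, its harmonic potential yields
\begin{equation}\label{eq:key}
\mMY\ \ge\ \frac{\ca(\Sigma)}{2}\Big(1-\frac1{16\pi}\int_\Sigma H^2\dd\sigma\Big).
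\end{equation}
\item Let $0<m<\miso$. Minimizing the perimeter minus a concave function of a truncated volume produces connected surfaces of area $4\pi r^2$, with $r\to+\infty$, such that $|H|\le 2/(r+m)$ and $\ca\ge(1-o(1))r$. On these surfaces the right-hand side of \eqref{eq:key} is at least $m-o(1)$. Hence $\miso\le\mMY$.
\end{enumerate}

Apart from textbook material, we use only the regularity theory of perimeter minimizers and Stein's weighted inequality for singular integrals \cite{Ste57}.

The first two steps adapt known arguments. The expansion in (1) is that of Fan, Shi and Tam \cite{FST09}, who credit its application to the isoperimetric mass to Miao. Graf and Hafemann \cite[Section 2.1]{GH26} observed that it needs only $C^0$ decay. Step (2) rests on the monotonicity formula of Agostiniani, Mazzieri and Oronzio \cite{AMO24}, which we derive by Stern's method \cite{Ste22}, treating the boundary as Bray and Stern do \cite{BS19}. Recovering $\mMY$ by linearizing an average of the monotone quantity is the idea of \cite{MY26}. Inequalities like \eqref{eq:key} appear in \cite{Mia22,BFM25}, and \eqref{eq:key} is an intermediate step in \cite{BF26}.

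The main simplification is step (3). Its closest predecessors are the arguments with large isoperimetric regions in \cite[Appendix C]{CESY21} and \cite{BF23}; the latter assumes that these regions have connected boundary. Our functional is a nonlinear variant of Gromov's $\mu$-bubble functional \cite{Gro23}. Its minimizers exist by the direct method and satisfy a pointwise bound on $H$. Since this bound holds on each component of the boundary, connectedness does not have to be proved.

Section~\ref{sec:prelim} fixes the notation and contains the facts on perimeters and capacitary potentials that we need. Section~\ref{sec:proof} carries out the three steps.

\smallskip
\noindent\textbf{Consequences and other questions.} Whenever the ADM flux integrals converge, their limit is $\mMY$. So, on the manifolds of Theorem~\ref{thm:main}, the argument also proves the identity $\ma_{\mathrm{ADM}}=\miso$ of \cite{JL19,BFM25} without any flow. The identification of the mass parameter of asymptotically Schwarzschildian manifolds in \cite{BF26} follows as well (Corollary~\ref{cor:schw}). Steps (2) and (3) use the smoothness of $g$, and we do not address the question, raised in \cite{BF26}, of whether the theorem holds for continuous metrics.

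\section{Preliminaries on capacitary potentials and notions of mass}\label{sec:prelim}

\begin{center}
\fbox{\parbox{0.93\textwidth}{From now on $(M,g)$ is as in Theorem~\ref{thm:main}. Decreasing $\tau$ if necessary, we assume $1/2<\tau<1$. We write $|E|$ for the volume of a set and $P(E)$ for its perimeter in the interior of $M$. Likewise, $\partial E$ does not include $\partial M$.}}
\end{center}

\begin{definition}
The end is \emph{$C_\tau$-asymptotically flat} if the complement of a compact set is identified with $\{x\in\R^3:|x|>R_0\}$ in such a way that $h_{ij}:=g_{ij}-\delta_{ij}=O(|x|^{-\tau})$.
\end{definition}

For $r>R_0$, let $B_r\subset M$ be the compact region enclosed by $\{|x|=r\}$. We will often use that terms quadratic in $h$ are $o(|x|^{-1})$.

\subsection{Sets of finite perimeter}

\begin{lemma}\label{lem:iso}
Let $E\subset M$ have finite volume.
\begin{enumerate}
\item[(i)] For each $\eps>0$ there is $V_\eps$ such that $P(E)\ge(1-\eps)(36\pi)^{1/3}|E|^{2/3}$ if $|E|\ge V_\eps$.
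\item[(ii)] $|E|\le CP(E)^{3/2}$, with $C$ independent of $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a large fixed $R$, the Euclidean isoperimetric inequality for $E\setminus B_R$ gives
\[
P(E)+|\partial B_R|\ge(1-\eps/2)(36\pi)^{1/3}|E\setminus B_R|^{2/3},
\]
and (i) follows. In (ii) we may then assume $|E|\le V_{1/2}$. Choose $R$ with $|B_R|\ge2V_{1/2}$, and apply the relative isoperimetric inequality in $B_R$ and in the exterior of a Euclidean ball.
\end{proof}

We recall three standard properties of minimizers in a smooth $3$-manifold.
\begin{enumerate}
\item[(P1)] If $P(E)\le P(E')+\Lambda|E\triangle E'|$ whenever $E\triangle E'$ is compactly contained in an open set $U$, then $\partial E\cap U$ is an embedded $C^{1,\alpha}$ surface \cite[Part III]{Mag12}.
\item[(P2)] If $E$ locally minimizes the perimeter among sets containing a smooth obstacle, then $\partial E$ is $C^{1,1}$, and it is smooth and minimal away from the obstacle \cite[Theorem 1.3]{HI01}.
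\item[(P3)] If $E$ has finite volume in an asymptotically flat end and locally minimizes the perimeter outside a compact set, then $E$ is bounded in that end.
\end{enumerate}
For (P3), let $y$ be a far point of the support of $E$, and let $V(s)$ be the volume of $E\cap\{|x-y|<s\}$. Comparing $E$ with the set obtained by removing this part gives $V^{2/3}\le CV'$, with $C$ independent of $y$. So $V(1)$ is bounded below uniformly in $y$, and the claim follows.

The absence of interior minimal surfaces enters only through the next lemma. It is well known (compare \cite[Lemma 4.1]{HI01} and \cite[Lemma 2.11]{BFM25}), and we include the usual covering argument for completeness.

\begin{lemma}\label{lem:top}
Every compact, connected, two-sided, properly embedded surface $S\subset M$ separates $M$.
\end{lemma}

\begin{proof}
Otherwise, cutting along $S$ and gluing two copies crosswise gives a connected double cover $\hat M$. Its deck involution $\iota$ exchanges its two ends $\mathcal E_\pm$. Attach a collar of finite volume to each component of $\partial\hat M$, and extend $\iota$ and the metric equivariantly. In the enlarged manifold, consider the sets that contain or miss each collar and differ from $\mathcal E_+$ by a finite volume. By Lemma~\ref{lem:iso}, applied in each end, a perimeter bound controls that volume. So this class contains a set $E$ of least perimeter.

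The set $E'=\iota(E^c)$ is also a minimizer. So is $E\cap E'$, because $P(E\cap E')+P(E\cup E')\le P(E)+P(E')$. We may therefore assume that $E\cap\iota(E)=\emptyset$.

By (P2) and (P3), applied to $E$ and $E^c$, the surface $\partial E$ is compact and $C^{1,1}$. Its mean curvature vanishes almost everywhere, as $\partial\hat M$ is minimal, so it is a smooth minimal surface. By the strong maximum principle, each of its components lies in $\partial\hat M$ or is disjoint from it. Since the interior of $\hat M$ is connected, some component $S'$ is of the second kind. The surfaces $S'$ and $\iota(S')$ can only touch from one side, so they are equal or disjoint. Thus $S'$ projects to a closed embedded minimal surface in the interior of $M$, a contradiction.
\end{proof}

\subsection{Capacitary potentials}\label{ss:cap}

Let $\Sigma$ be a smooth, closed, connected, two-sided surface in the interior of $M$. We call such a surface \emph{admissible}. By Lemma~\ref{lem:top}, $\Sigma=\partial\Omega$ for a compact connected region $\Omega$, which may contain some components of $\partial M$. Let $\Gamma=\partial M\setminus\Omega$, with outer unit normal $n$. The capacity of $\Sigma$ is
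\[
\ca=\ca(\Sigma)=\inf\Big\{\frac1{4\pi}\int_M|\nabla\phi|^2\dd\mu:\ \phi\in C_c^\infty(M),\ \phi\ge1\text{ on }\Omega\Big\}.
\]
By the Sobolev inequality, which follows from Lemma~\ref{lem:iso}(ii), we have $\ca>0$, and there is a minimizer in $L^6$ with finite energy. Dividing it by $\ca$, we obtain the \emph{potential} $u$ of $\Sigma$. By linear elliptic theory, $u$ is smooth up to the boundary and
\[
\Delta u=0\ \text{ in }M\setminus\Omega,\qquad u=1/\ca\ \text{ on }\Sigma,\qquad \partial_nu=0\ \text{ on }\Gamma,\qquad u\to0\ \text{ at infinity}.
\]
The maximum principle and Hopf's lemma give $0<u<1/\ca$ in $M\setminus\Omega$ and $\nabla u\ne0$ on $\Sigma$. By Sard's theorem, almost every $s\in(0,1/\ca)$ is a regular value. For such $s$, the level $S_s=\{u=s\}$ is a compact surface meeting $\Gamma$ orthogonally, and the divergence theorem gives
\begin{equation}\label{eq:flux}
\int_{S_s}|\nabla u|\dd\sigma=4\pi .
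\end{equation}

\emph{Regular levels are connected.} Indeed, by the maximum principle and Hopf's lemma, every component of $\{u>s\}$ meets $\Sigma$ and every component of $\{u<s\}$ is unbounded. Hence $\Omega\cup\{u>s\}$ and $\{u<s\}$ are connected. If $S_s$ had two components, neither would separate $M$, against Lemma~\ref{lem:top}.

The next estimate is the classical Poincar\'e--Faber--Szeg\H{o} argument \cite{PS51}.

\begin{lemma}\label{lem:cap}
If $|\Omega|\ge\frac{4\pi}3r^3\ge V_\eps$, with $0<\eps<1$, then $\ca(\Sigma)\ge(1-\eps)^2r$.
\end{lemma}

\begin{proof}
Write $|\Omega\cup\{u>s\}|=\frac{4\pi}3\varrho(s)^3$, so that $\varrho$ is nonincreasing and $\varrho\ge r$. At regular values, Lemma~\ref{lem:iso}(i), the Cauchy--Schwarz inequality with \eqref{eq:flux}, and the coarea formula give
\[
(1-\eps)^2(4\pi\varrho^2)^2\le|S_s|^2\le4\pi\int_{S_s}|\nabla u|^{-1}\dd\sigma=-16\pi^2\varrho^2\varrho'.
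\]
Thus $(1/\varrho)'\ge(1-\eps)^2$. Integrating over $(0,1/\ca)$, we get $1/r\ge(1-\eps)^2/\ca$.
\end{proof}

\subsection{The monotonicity formula}

Let $H$ be the mean curvature of $S_s$ with respect to $\nu=-\nabla u/|\nabla u|$. For almost every $t>\ca$, set
\[
F(t)=4\pi t+t^3\int_{S_{1/t}}|\nabla u|^2\dd\sigma-t^2\int_{S_{1/t}}H|\nabla u|\dd\sigma .
\]
This is the quantity of \cite{AMO24}. We prove its monotonicity because our levels may meet $\Gamma$.

\begin{proposition}\label{prop:mono}
The function $G(s)=\int_{S_s}|\nabla u|^2\dd\sigma$ belongs to $W^{1,1}_{\mathrm{loc}}(0,1/\ca)$, and $G'(s)=\int_{S_s}H|\nabla u|\dd\sigma$. The function $F$ agrees almost everywhere with a nondecreasing function, and
\begin{equation}\label{eq:Flower}
F\ge\ca\Big(4\pi-\frac14\int_\Sigma H^2\dd\sigma\Big).
\end{equation}
\end{proposition}

\begin{proof}
The locally Lipschitz field $|\nabla u|\nabla u$ is tangent to $\Gamma$ and has divergence $H|\nabla u|^2$. Testing against $\varphi(u)$, with $\varphi\in C_c^\infty(0,1/\ca)$, and using the coarea formula gives the first claim.

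Now let $\varphi\ge0$ and $\phi_\eps=(|\nabla u|^2+\eps)^{1/2}$. Since $\Delta(\varphi(u))=\varphi''(u)|\nabla u|^2$, Green's formula reads
\begin{equation}\label{eq:green}
\int\varphi''(u)|\nabla u|^2\phi_\eps\dd\mu=\int\varphi(u)\Delta\phi_\eps\dd\mu-\int_\Gamma\varphi(u)\,\partial_n\phi_\eps\dd\sigma .
\end{equation}
At critical points of $u$ we have $\Delta\phi_\eps\ge0$. Elsewhere, Bochner's formula gives $\Delta\phi_\eps\ge|\nabla u|^2Q/\phi_\eps$, where
\[
Q=\frac{|\nabla^2u|^2-|\nabla|\nabla u||^2}{|\nabla u|^2}+\Ric(\nu,\nu)\ \ge\ \Ric(\nu,\nu).
\]
In particular, $Q$ is bounded below on the support of $\varphi(u)$. Let $A$ and $K$ be the second fundamental form and the Gauss curvature of the levels. The first term of $Q$ is at least $|A|^2$. The Gauss equation and the sign of the scalar curvature give $2\Ric(\nu,\nu)\ge H^2-|A|^2-2K$. Hence
\[
Q\ge\tfrac12|A|^2+\tfrac12H^2-K\ge\tfrac34H^2-K.
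\]
On $\Gamma$, differentiating $\partial_nu=0$ along $\nabla u$ and using that $\Gamma$ is minimal, we find
\[
\partial_n\phi_\eps=-\frac{|\nabla u|^2}{\phi_\eps}\langle\nabla_\nu n,\nu\rangle=\frac{|\nabla u|^2}{\phi_\eps}\,k_g,
\]
where $k_g$ is the geodesic curvature of $\partial S_s$ in $S_s$. Let $\eps\to0$ in \eqref{eq:green}. Fatou's lemma, the coarea formula and the Gauss--Bonnet theorem give
\[
\int\varphi''G\dd s\ge\int\varphi(s)\Big(\int_{S_s}Q\dd\sigma-\int_{\partial S_s}k_g\Big)\dd s\ge\int\varphi(s)\Big(\frac34\int_{S_s}H^2\dd\sigma-2\pi\chi(S_s)\Big)\dd s .
\]
Since $S_s$ is connected, $\chi(S_s)\le2$. Moreover,
\begin{equation}\label{eq:square}
\tfrac14H^2\ge H|\nabla u|/s-|\nabla u|^2/s^2 .
\end{equation}
Therefore $G''\ge3G'/s-3G/s^2-4\pi$ in the sense of distributions. As $F(1/s)=4\pi/s+G/s^3-G'/s^2$, this says that
\[
\frac{\mathrm d}{\mathrm ds}F(1/s)=-\frac1{s^2}\Big(G''-\frac{3G'}s+\frac{3G}{s^2}+4\pi\Big)\le0 .
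\]
Finally, $F$ is smooth up to $t=\ca$, and \eqref{eq:square} on $\Sigma$ shows that $F(\ca)$ satisfies \eqref{eq:Flower}.
\end{proof}

\subsection{The isoperimetric and Mazurowski--Yao masses}

For a bounded region $D$, and for $M$, one sets
\[
\miso(D)=\frac2{P(D)}\Big(|D|-\frac{P(D)^{3/2}}{6\sqrt\pi}\Big),\qquad \miso=\sup_{(D_j)}\limsup_{j\to+\infty}\miso(D_j),
\]
where $(D_j)$ ranges over the exhaustions of $M$. By Lemma~\ref{lem:iso}(ii), $P(D_j)\to+\infty$, and adding $|\partial M|$ to the perimeters would not change $\miso$.

\begin{definition}[\cite{MY26}, in the form used in \cite{BF26}]\label{def:MY}
Let $\psi\in C_c^\infty(0,1)$ be nonnegative and not identically zero. Put $\eta_\psi(t)=\frac1{2t^3}\int_{t/2-1}^{t-1}\psi$ and
\[
L^\psi_g(r)=\frac1r\int_{\{r\le|x|\le4r\}}\Big[\Big(\frac{\eta_\psi}{|x|}+\frac{\eta_\psi'}r\Big)\tr_\delta h+\Big(\frac{\eta_\psi}{|x|}-\frac{\eta_\psi'}r\Big)h_{ij}\frac{x^ix^j}{|x|^2}\Big]\dd x,
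\]
where $\eta_\psi$ and $\eta'_\psi$ are evaluated at $|x|/r$. Then
\[
\mMY=\Big(3\pi\int_0^1\frac{\psi(s)}{(1+s)^2}\dd s\Big)^{-1}\lim_{r\to+\infty}L^\psi_g(r).
\]
\end{definition}

Let $q(r)$ and $p(r)$ be the Euclidean mean values on $\{|x|=r\}$ of $h_{ij}x^ix^j/|x|^2$ and of $\tr_\delta h-h_{ij}x^ix^j/|x|^2$, respectively. Both are smooth and $O(r^{-\tau})$. Set
\[
\ma(r)=\frac r4\big(2q(r)-p(r)-rp'(r)\big),
\]
which is the ADM flux integral over $\{|x|=r\}$. For a nonnegative $\eta\in C_c^\infty(0,+\infty)$ with $\int\eta=1$, define
\begin{equation}\label{eq:meta}
\ma_\eta(r)=\int\eta(t)\,\ma(rt)\dd t=\frac r4\int\big[(t\eta+t^2\eta')\,p(rt)+2t\eta\,q(rt)\big]\dd t,
\end{equation}
the second equality being an integration by parts. Fubini's theorem gives $16\pi\int\eta_\psi=3\pi\int_0^1\psi(s)(1+s)^{-2}\dd s$. Writing $L^\psi_g$ in polar coordinates, we see that Definition~\ref{def:MY} reads
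\begin{equation}\label{eq:MY}
\mMY=\lim_{r\to+\infty}\ma_\eta(r),\qquad\eta=\eta_\psi\Big/\!\int\eta_\psi .
\end{equation}

\section{Proof of the main results}\label{sec:proof}

We first show that the limit in \eqref{eq:MY} exists and satisfies \eqref{eq:key}. We then compare it with the isoperimetric mass of coordinate balls, and finally construct the surfaces on which \eqref{eq:key} is tested.

\subsection{Harmonic functions on the asymptotically flat end}

In this subsection, $u$ is the potential of a fixed admissible surface. The next two statements are versions of \cite[Proposition 26 and Theorem 25]{MY26}.

\begin{lemma}\label{lem:asym}
Write $\dfrac1{r\,u(rx)}=|x|+v_r(x)$. On every compact annulus $\mathcal A\subset\R^3\setminus\{0\}$ centred at the origin,
\[
\|v_r\|_{L^\infty(\mathcal A)}+\|\nabla v_r\|_{L^4(\mathcal A)}=o(r^{-1/2})\qquad\text{as }r\to+\infty .
\]
\end{lemma}

\begin{proof}
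All operators in this proof are Euclidean. Stein's theorem \cite{Ste57} states that the Riesz transforms on $\R^3$ are bounded on $L^\ell(|x|^\gamma\dd x)$ for $1<\ell<\infty$ and $-3<\gamma<3(\ell-1)$. So $T=\nabla\Delta^{-1}\dive$ is bounded on $L^2$ and on $\mathcal L=L^4(|x|^7\dd x)$.

Let $a=\sqrt{\det g}\,(g^{ij})$ for $|x|\ge R$ and $a=I$ for $|x|<R$. Choose $R$ so large that $\Omega\subset B_R$ and that $Z\mapsto T((a-I)Z)$ has norm less than $1$ on both spaces. Let $\theta$ be smooth, equal to $0$ for $|x|\le2R$ and to $1$ for $|x|\ge3R$, and put $w=\theta\,(u-1/|x|)$.

The function $\dive(a\nabla(\theta u))-\Delta(\theta/|x|)$ is smooth and compactly supported. Its integral vanishes by \eqref{eq:flux}, so the gradient $Y$ of its Newtonian potential is $O(|x|^{-3})$. We have
\[
\dive(a\nabla w)=\dive X,\qquad X=Y-(a-I)\nabla(\theta/|x|)=O(|x|^{-2-\tau}).
\]
The field $X$ is bounded and lies in $L^2$. It lies in $\mathcal L$ because $\tau>1/2$. Since $\nabla w\in L^2$, the equation gives $\nabla w+T((a-I)\nabla w)=TX$. Hence $\nabla w$ is the sum of a Neumann series that converges in both spaces, and $\nabla w\in\mathcal L$.

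It follows that $\|\nabla w\|_{L^4(\{r\le|x|\le2r\})}=o(r^{-7/4})$. By Morrey's inequality, the oscillation of $w$ on this annulus is $o(r^{-3/2})$. Summing over dyadic annuli and using $w\to0$, we get $w=o(|x|^{-3/2})$. After rescaling, $ru(rx)-1/|x|=rw(rx)$ is $o(r^{-1/2})$ in $W^{1,4}(\mathcal A)$ and in $L^\infty(\mathcal A)$. Taking reciprocals proves the lemma.
\end{proof}

\begin{proposition}\label{prop:lin}
For every $\eta$ as in \eqref{eq:meta}, $\displaystyle\int\eta(t)F(rt)\dd t=8\pi\,\ma_\eta(r)+o(1)$ as $r\to+\infty$.
\end{proposition}

\begin{proof}
Put $y(t)=4\pi-t^2G(1/t)$, so that $F=ty-t^2y'$. Integration by parts gives
\[
\frac1r\int\eta(t)F(rt)\dd t=\int t^2\zeta(t)\,y(rt)\dd t,\qquad\zeta=\eta'+\frac{3\eta}t .
\]
We work with the function $z=|x|+v$, where $v=v_r$, and with the rescaled metric $g_{ij}(rx)=\delta_{ij}+\tilde h_{ij}(x)$. In this metric, \eqref{eq:flux} and the definition of $y$ become
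\[
\int_{\{z=t\}}|\nabla z|\dd\sigma=4\pi t^2,\qquad\int_{\{z=t\}}\big(|\nabla z|-|\nabla z|^2\big)\dd\sigma=t^2y(rt).
\]
So for any $\kappa\in C_c^\infty(0,+\infty)$ and $r$ large, the coarea formula gives
\begin{equation}\label{eq:bulk}
\frac1r\int\eta(t)F(rt)\dd t=\int\Big[\zeta(z)\big(|\nabla z|^2-|\nabla z|^3\big)+\kappa(z)|\nabla z|^2\Big]\dd\mu-\int\kappa(|x|)\dd x,
\end{equation}
where the terms containing $\kappa$ cancel each other. We take $\kappa=\eta'+\eta/t$, which satisfies
\begin{equation}\label{eq:kappa}
(t^2\zeta)'+t^2\kappa'-2(t^2\kappa)'=0 .
\end{equation}

By Lemma~\ref{lem:asym}, the integrands in \eqref{eq:bulk} are supported in a fixed annulus. Expand them to first order in $(v,\nabla v,\tilde h)$. The remainder is bounded pointwise by $C(v^2+|\nabla v|^2+|\nabla v|^3+|\tilde h|^2)$, as one sees by treating $|\nabla v|\le1$ and $|\nabla v|>1$ separately. Its integral is $o(1/r)$, by Lemma~\ref{lem:asym} and because $\tau>1/2$.

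Let $e=x/|x|$. To first order, $|\nabla z|^2=1+2\partial_ev-\tilde h(e,e)$ and $\mathrm d\mu=(1+\frac12\tr_\delta\tilde h)\dd x$. Denote by $\bar v(t)$ the mean value of $v$ on $\{|x|=t\}$, and evaluate $p$ and $q$ at $rt$. The right-hand side of \eqref{eq:bulk} is then
\[
4\pi\int t^2\Big[\zeta\Big(\frac q2-\bar v'\Big)+\kappa'\bar v+\kappa\Big(2\bar v'+\frac{p-q}2\Big)\Big]\dd t+o(1/r).
\]
The terms containing $\bar v$ cancel after an integration by parts, by \eqref{eq:kappa}. Since $\zeta-\kappa=2\eta/t$, the remaining integral equals
\[
2\pi\int\big[(t\eta+t^2\eta')\,p+2t\eta\,q\big]\dd t=\frac{8\pi}r\,\ma_\eta(r).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:key}
The limit $\mMY=\lim_{r\to+\infty}\ma_\eta(r)$ exists in $[0,+\infty]$ and does not depend on $\eta$. Inequality \eqref{eq:key} holds for every admissible surface.
\end{corollary}

\begin{proof}
By Propositions~\ref{prop:mono} and~\ref{prop:lin}, $8\pi\,\ma_\eta(r)\to\lim_{t\to+\infty}F(t)$ for every $\eta$ and every admissible $\Sigma$. So the limit exists and is independent of $\eta$, and \eqref{eq:Flower} gives \eqref{eq:key}. On geodesic spheres shrinking to an interior point, $\ca$ stays bounded and $\int H^2\dd\sigma\to16\pi$. Hence \eqref{eq:key} implies $\mMY\ge0$.
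\end{proof}

\subsection{Comparison with coordinate balls}

\begin{proposition}\label{prop:balls}
$\mMY\le\limsup_{r\to+\infty}\miso(B_r)\le\miso$.
\end{proposition}

\begin{proof}
Fix $R>R_0$. Expanding the volume and area elements to first order in $h$ gives
\[
|B_r|=\frac{4\pi}3r^3+2\pi\int_R^r(p+q)s^2\dd s+o(r^2),\qquad P(B_r)=4\pi r^2\Big(1+\frac{p(r)}2+o(1/r)\Big).
\]
Since $p$ and $q$ are $O(r^{-\tau})$ with $\tau>1/2$, it follows that
\[
\miso(B_r)=\frac{I(r)}{r^2}+o(1),\qquad I(r)=\int_R^r(p+q)s^2\dd s-\frac{r^3p(r)}2 .
\]
Differentiating, $I'(r)=2r\,\ma(r)$. Hence $J(r)=\int\eta(t)t^{-2}I(rt)\dd t$ satisfies $J'(r)=2r\,\ma_\eta(r)$. By l'H\^opital's rule,
\[
\mMY=\lim_{r\to+\infty}\frac{J(r)}{r^2}=\lim_{r\to+\infty}\int\eta(t)\,\miso(B_{rt})\dd t\le\limsup_{r\to+\infty}\miso(B_r).
\]
The second inequality holds because coordinate balls exhaust $M$.
\end{proof}

\subsection{Large surfaces with small mean curvature}

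The next statement uses neither the sign of the scalar curvature nor the rate of decay of $h$.

\begin{proposition}\label{prop:bubble}
Let $0<m<\miso$. There are admissible surfaces $\Sigma=\partial\Omega$, with arbitrarily large area $|\Sigma|=4\pi r^2$, such that
\[
|\Omega|\ge\frac{4\pi}3r^3\qquad\text{and}\qquad|H|\le\frac2{r+m}\quad\text{on }\Sigma .
\]
\end{proposition}

\begin{proof}
Let $\Phi(A)=\frac{A^{3/2}}{6\sqrt\pi}+\frac m2A$ for $A\ge0$, and let $\Psi=\Phi^{-1}$. The function $\Psi$ is increasing, concave and $\frac2m$-Lipschitz. Explicitly,
\begin{equation}\label{eq:Psi}
\Psi(V)=4\pi\rho^2\quad\text{and}\quad\Psi'(V)=\frac2{\rho+m}\qquad\text{when}\quad V=\frac{4\pi}3\rho^3+2\pi m\rho^2 .
\end{equation}

\emph{Step 1: a competitor.} Fix $k>0$ and $R>R_0$. Since $m<\miso$, there are $b>0$ and bounded regions $D_j$ with $A_j=P(D_j)\to+\infty$ and $|D_j|\ge\Phi(A_j)+bA_j$. For a fixed $k'$ we have $\Phi(A+k')-\Phi(A)=O(\sqrt A)$. Hence $\Psi(|D_j|)\ge A_j+k+P(B_R)$ for $j$ large. The set $D=D_j\cup B_R$ then contains a neighbourhood of $\partial M$ and satisfies $P(D)-\Psi(|D|)\le-k$.

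\emph{Step 2: a minimizer.} Take $f\in C_c^\infty(M)$ with $0\le f\le1$ and $f=1$ on $D$, and consider
\[
\mathcal F(E)=P(E)-\Psi\Big(\int_Ef\dd\mu\Big).
\]
Let $\lambda=\Psi'(\int_Mf\dd\mu)>0$. Let $d$ be the distance from $\partial M$, and let $N_\eps=\{d<\eps\}$, which is empty if $\partial M$ is. Since $\partial M$ is minimal, we can choose $\eps>0$ such that $N_{2\eps}\subset D$ and such that $d$ is smooth with $\Delta d<\lambda$ on $\overline{N_{2\eps}}$.

We minimize $\mathcal F$ among the sets of finite volume containing $N_\eps$. A minimizing sequence has bounded perimeters, hence bounded volumes by Lemma~\ref{lem:iso}(ii). A subsequence converges in $L^1_{\mathrm{loc}}$, and since $f$ has compact support, the limit $E$ is a minimizer. In particular, $\mathcal F(E)\le\mathcal F(D)\le-k$.

The constraint is not active. Indeed, the divergence theorem for $\nabla d$ on $N_{2\eps}\setminus E$ gives
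\[
P(E\cup N_{2\eps})\le P(E)+\int_{N_{2\eps}\setminus E}\Delta d\dd\mu .
\]
By the concavity of $\Psi$, we obtain $0\le\mathcal F(E\cup N_{2\eps})-\mathcal F(E)\le\int_{N_{2\eps}\setminus E}(\Delta d-\lambda)\dd\mu$. So $E$ contains $N_{2\eps}$ up to a null set.

Thus (P1) applies, with $\Lambda=2/m$, in a neighbourhood of $\partial E$. Outside the support of $f$, the set $E$ locally minimizes the perimeter, so it is bounded by (P3). Define $\rho>0$ by $4\pi\rho^2=\Psi(\int_Ef\dd\mu)$. By \eqref{eq:Psi}, the Euler--Lagrange equation is
\begin{equation}\label{eq:EL}
H=\frac{2f}{\rho+m}\qquad\text{on }\partial E,
\end{equation}
and Schauder theory shows that $\partial E$ is a smooth closed surface. From $\mathcal F(E)\le-k$ and \eqref{eq:Psi} we also get
\begin{equation}\label{eq:size}
P(E)+k\le4\pi\rho^2,\qquad|E|\ge\int_Ef\dd\mu\ge\frac{4\pi}3\rho^3\ge\frac\rho3P(E).
\end{equation}

\emph{Step 3: a component.} The components $\Sigma_i=\partial\Omega_i$ of $\partial E$ are admissible. The functions $\mathbf 1_E$ and $\sum_i\mathbf 1_{\Omega_i}$ vanish near infinity and change parity exactly across $\partial E$. Hence $E\subset\bigcup_i\Omega_i$, and \eqref{eq:size} gives $\sum_i|\Omega_i|\ge\frac\rho3\sum_i|\Sigma_i|$. So one component $\Sigma=\partial\Omega$ satisfies
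\[
|\Omega|\ge\frac\rho3|\Sigma| .
\]
Write $|\Sigma|=4\pi r^2$. By \eqref{eq:size}, $r\le\rho$. Therefore $|\Omega|\ge\frac{4\pi}3r^3$, and \eqref{eq:EL} gives $|H|\le2/(r+m)$. Finally, Lemma~\ref{lem:iso}(ii) yields $\frac\rho3|\Sigma|\le C|\Sigma|^{3/2}$, so that $|\Sigma|\ge\rho^2/(9C^2)\ge k/(36\pi C^2)$. Since $k$ is arbitrary, the proof is complete.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Corollary~\ref{cor:key} and Proposition~\ref{prop:balls}, $\mMY$ is well defined and $0\le\mMY\le\miso$. It remains to show that $\mMY\ge m$ whenever $0<m<\miso$. The surfaces of Proposition~\ref{prop:bubble} satisfy
\[
\frac1{16\pi}\int_\Sigma H^2\dd\sigma\le\frac{r^2}{(r+m)^2},
\]
and $\ca(\Sigma)\ge(1-o(1))r$ as $r\to+\infty$, by Lemma~\ref{lem:cap}. Inequality \eqref{eq:key} then gives
\[
\mMY\ge(1-o(1))\,\frac r2\Big(1-\frac{r^2}{(r+m)^2}\Big)\longrightarrow m.\qedhere
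\]
\end{proof}

We close with the asymptotically Schwarzschildian case, also due to \cite{BF26}.

\begin{corollary}\label{cor:schw}
If $(M,g)$ is as in Theorem~\ref{thm:main} and $h=\frac{2m}{|x|}\delta+o(|x|^{-1})$ for some $m\in\R$, then $m=\mMY=\miso$.
\end{corollary}

\begin{proof}
Here $rp(r)\to4m$ and $rq(r)\to2m$. By \eqref{eq:meta}, $\ma_\eta(r)\to m\int(2\eta+t\eta')\dd t=m$.
\end{proof}

\end{document}
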